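\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Unique extensions of diophantine quadruples]
      {Squares on elliptic curves, the Mordell-Weil sieve in a family, and rational diophantine quintuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

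\begin{abstract}
A construction of Euler extends the diophantine quadruple $(t-1,t+1,4t,4t(4t^2-1))$ to a rational diophantine quintuple. Stoll proved that there is no other extension for $t=2$, which gives Fermat's quadruple, for twelve more values of~$t$ (three of them under GRH), and over~$\Q(t)$. We show unconditionally that the extension is unique for a positive proportion of the rational numbers~$t$ in every open subinterval of $(1,\infty)$.

We also show that, outside a set of density zero, it is unique for all integers $t>1$ such that the elliptic curve attached to the first three entries has rank~$1$, and likewise for rational~$t$. The proof carries out the Mordell-Weil sieve on average over the family.
\end{abstract}

\maketitle

\section{Introduction}

We study two questions about a family of elliptic curves~$E_t$ over~$\Q$ with a section~$P$ of infinite order. The answers allow us to find all rational points on a positive proportion of the members of a family of curves of genus~$5$.

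The first question is for which~$n$ a given function~$f$ on~$E_t$ takes a square value at~$nP$. For a fixed~$n$ and most~$t$, Hilbert's irreducibility theorem reduces this to the generic fiber, but we have to treat all~$n$ at once. In Section~\ref{S:iso} we show that $n$ cannot be congruent to a small integer~$n_0$ to many moduli without being equal to it. This uses quadratic reciprocity, in the spirit of Cohn's work on square Fibonacci numbers~\cite{Cohn}. The required congruences come from the Mordell-Weil sieve of Scharaschkin (see~\cite{BS}), which we run on average over~$t$ in Sections \ref{S:small} and~\ref{S:large}. The main difficulty is to find reductions of~$E_t$ that have smooth group order and also satisfy a non-residue condition. We overcome it by using that isogenies preserve the first property and equidistribute the second.

The second question is how often $E_t(\Q)$ has rank~$1$. In Section~\ref{S:rank} we check that in our family this happens for a positive proportion of~$t\in\Q$. The idea of combining descent with prime values of linear forms is taken from Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer~\cite{CSS}, Koymans and Pagano~\cite{KP} and Zywina~\cite{Zywina}. We also use Heath-Brown's method for averaging Selmer groups~\cite{HB93}.

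Our application concerns \emph{rational diophantine $m$-tuples}. These consist of $m$ distinct nonzero rational numbers such that the product of any two is one less than a square. The family
\begin{equation}\label{E:fam}
 (a_1,a_2,a_3,a_4)=\bigl(t-1,\;t+1,\;4t,\;4t(4t^2-1)\bigr)
\end{equation}
contains Fermat's quadruple $(1,3,8,120)$. Euler's construction (see~\cite{Duj97}) provides the fifth element
\[ a_5(t)=\frac{4t(4t^2-1)(4t^2-2t-1)(4t^2+2t-1)(8t^2-1)}{(64t^6-80t^4+16t^2-1)^2}\,. \]
The possible fifth elements~$z$ come from rational points on the genus~$5$ curve $a_iz+1=u_i^2$, $1\le i\le4$. Using Elliptic Curve Chabauty, Stoll~\cite{Stoll} proved that $a_5(t)$ is the only one for $t=2$ and for twelve other values of~$t$, assuming GRH in three cases. He deduced that it is the only one over~$\Q(t)$. To our knowledge, uniqueness was not known for any infinite set of~$t$. We prove the following, where $E_t$ is the curve $y^2=(x+a_1a_2)(x+a_1a_3)(x+a_2a_3)$.
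\begin{itemize}
\item In every nonempty open interval $I\subset(1,\infty)$, there are $\gg_I H^2$ rational numbers~$t$ of height at most~$H$ for which $a_5(t)$ is the only extension of~\eqref{E:fam} (Theorem~\ref{T:main}).
\item For every~$A$, at most $O_A(H(\log H)^{-A})$ integers $2\le t\le H$ are such that $E_t(\Q)$ has rank~$1$ and \eqref{E:fam} has a second extension (Theorem~\ref{T:almost}).
\end{itemize}
The second statement can be compared with a result of Dujella~\cite{Duj00}, who found the \emph{integral} solutions of $y^2=(a_1z+1)(a_2z+1)(a_3z+1)$ when the rank is~$1$. We do not prove uniqueness for every~$t$; see Remark~\ref{R:open} for what remains open.

\subsection*{Notation}
We write $\|x\|$ for the distance from~$x$ to~$\Z$. The height of a reduced fraction $u/v$ is $\max(|u|,|v|)$. We fix $t_0>1$, on which implied constants may depend, and let $\calT(H)$ be either the set of integers or the set of rational numbers $t\ge t_0$ of height at most~$H$. A statement holds for \emph{almost all} $t\in\calT(H)$ if the proportion of exceptions is $O_A((\log H)^{-A})$ for every~$A$. Exponents written as~$O(1)$ are absolute.

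\section{The elliptic curve}\label{S:curve}

Let
\[ E\colon y^2=(x+a_1a_2)(x+a_1a_3)(x+a_2a_3),\qquad P=(0,a_1a_2a_3),\qquad f=1+\frac{4t^2-1}{t^2-1}\,x\,. \]
We use the letters $P$ and~$f$ also for specializations. In any characteristic other than $2$ and~$3$, this is a rational elliptic surface. It is smooth over $U=\mathbb{P}^1\setminus\{0,\pm1,\pm\frac13,\infty\}$ and has six fibers of type~$\mathrm{I}_2$. The section~$P$ does not meet the zero section, and it passes through the node exactly for $t=0,\pm1$. By Shioda's formula~\cite{Shioda}, $P$ has height~$\frac12$, and all heights lie in~$\frac12\Z$. So $P$ has infinite order and is not divisible by any prime, even over an algebraically closed field of constants. By~\cite[Proposition~6.1]{Stoll}, $E(\Q(t))=\Z P\oplus E[2]$.

The square classes of the three factors of the cubic define the descent homomorphism~$\delta$, whose kernel is~$2E(K)$; here $K$ is $\Q$ or~$\Q(t)$. For $x=a_1a_2a_3z$ we have $x+a_ia_j=a_ia_j(a_kz+1)$ when $\{i,j,k\}=\{1,2,3\}$, and $f=a_4z+1$. Hence the four numbers $a_iz+1$ are squares in~$K$ if and only if
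\begin{equation}\label{E:crit}
 a_1a_2a_3z=x(W)\quad\text{for some $W\in P+2E(K)$ such that $f(W)$ is a square.}
\end{equation}

Recall that a thin subset of~$\Q$ contains $O(H^{1/2})$ integers and $O(H)$ rational numbers of height at most~$H$ \cite[\S9.7]{Serre}.

\begin{lemma}\label{L:sat}
For almost all $t\in\calT(H)$, the point~$P$ has infinite order, and $\Gamma_t=\Z P\oplus E_t[2]$ is saturated in~$E_t(\Q)$.
\end{lemma}

\begin{proof}
By Mazur's theorem, the torsion is bounded, and $P$ has finite order for only finitely many~$t$. The reduction of~$E_t$ is multiplicative at each odd prime dividing the numerator of~$t$. Only $O(H^{2/3})$ integers up to~$H$ have radical at most~$H^{1/2}$. So for almost all~$t$, the logarithms of the conductor and of the minimal discriminant~$\Delta$ are both $\asymp\log H$. When the ratio of these logarithms is bounded, every point of infinite order has canonical height $\gg\log|\Delta|$, by Hindry and Silverman~\cite{HS}. As $\hat h(P)\ll\log H$, the index of~$\Gamma_t$ in its saturation is bounded.

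If this index is not~$1$, there are a bounded prime~$p$ and $R\in E_t(\Q)\setminus\Gamma_t$ such that $pR$ is the specialization of one of finitely many representatives~$W$ of $E(\Q(t))/pE(\Q(t))$. Then $R$ lies on a component of~$p^{-1}W$ that is not a section. This confines~$t$ to a thin set.
\end{proof}

Now let $t>1$ be real. The identity component of~$E_t(\R)$ is given by $x\ge-a_1a_2$. Let $\phi$ be its isomorphism with~$\R/\Z$ such that $\theta(t)=\phi(P)\in(0,\frac12)$. Then
\[ \|\phi(W)\|=\frac12\int_{x(W)}^\infty\frac{dx}{|y|}\Bigm/\int_{-a_1a_2}^\infty\frac{dx}{|y|} \]
is a decreasing function of~$x(W)$. Since $f$ vanishes at $x=-a_1a_2/(4t^2-1)\in(-a_1a_2,0)$, there is $\zeta(t)\in(\theta(t),\frac12)$ such that on the identity component,
\begin{equation}\label{E:neg}
 f(W)<0\iff\|\phi(W)\|>\zeta(t)\,.
\end{equation}
The functions $\theta$ and~$\zeta$ are real analytic. As $t\to1$, the integral in the denominator diverges while its part over $[-a_1a_2,0]$ stays bounded, so both functions tend to~$\frac12$. As $t\to\infty$, we scale~$x$ by~$t^2$ and obtain the limiting curve $y^2=(x+1)(x+4)^2$, which shows that both tend to~$\frac13$. In particular, $\sup_{t\ge t_0}\zeta(t)<\frac12$.

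We will use David's lower bound for linear forms in elliptic logarithms~\cite[Th\'eor\`eme~2.1]{David}, applied to the real period and the logarithm of~$P$. The period lattice is rectangular, and the ratio of its sides, the logarithmic height of~$E_t$ and $\hat h(P)$ are all $O(\log H)$. So the bound takes the following form. There is an absolute constant $C_1\ge1$ such that for large~$H$, for $t\in\calT(H)$ with $P$ of infinite order and for all integers $A\ge1$,
\begin{equation}\label{E:David}
 \|A\theta(t)\|\ge\exp\bigl(-(\log AH)^{C_1}\bigr)\,.
\end{equation}

\begin{lemma}\label{L:norm}
Let $n_0\neq0$ be an integer and let $q$ be a sufficiently large prime. For all but $q^{O(1)}$ primes~$\ell$, the function
\[ G_q=\prod_{0\neq T\in E[q]}f(n_0P+T)\in\F_\ell(t) \]
is nonzero and has odd order at some point of~$U(\bar\F_\ell)$.
\end{lemma}

\begin{proof}
We first work over~$\Q$. By the limits above and since $\zeta>\theta$, the functions $\zeta_\pm=\zeta\pm n_0\theta$ are not constant. Choose a compact interval in $(1,\infty)$ on which $\zeta'$, $\theta'$ and~$\zeta_\pm'$ do not vanish and $f(n_0P)$ has no zero or pole. There $(\zeta_+')^2-(\zeta_-')^2=4n_0\zeta'\theta'$ has constant sign, so $\int|\zeta_+'|\neq\int|\zeta_-'|$. The number of points with $q\zeta_\pm\in\Z$ is $q\int|\zeta_\pm'|+O(1)$. So for large~$q$, there is an interior point~$t_1$ at which exactly one of $q\zeta_+$ and~$q\zeta_-$ is an integer.

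By~\eqref{E:neg}, the number of real $T\in E_t[q]$ with $f(n_0P+T)<0$ is the number of integers between $q\zeta_-$ and $q-q\zeta_+$. This number changes by~$1$ at~$t_1$. The factors with non-real~$T$ are nonzero and come in conjugate pairs. So $G_q$ changes sign at~$t_1$ and has odd order there.

If $x\circ[q]=g_q(x)/\psi_q(x)^2$ in terms of division polynomials, then the $x(n_0P+T)$ with $T\in E[q]$ are the roots of $g_q-x(qn_0P)\psi_q^2$. So $G_q$ is a quotient of polynomials in~$\Z[t]$ of degree and logarithmic height~$q^{O(1)}$, compatibly with reduction. For all but $q^{O(1)}$ primes~$\ell$, their leading coefficients are units, and the distinct points among their roots and $0,\pm1,\pm\frac13$ remain distinct modulo~$\ell$.
\end{proof}

We also record a quantitative form of Kronecker's theorem. Here $|h|$ is the maximum norm.

\begin{lemma}\label{L:Kron}
For each $\rho>0$ there is~$B$ with the following property. If $\alpha,\alpha_0\in\R^2$ and the points $\alpha_0+j\alpha$, $0\le j<J$, miss a square of side~$\rho$ in~$(\R/\Z)^2$, then $\|h\cdot\alpha\|\le B/J$ for some $h\in\Z^2$ with $0<|h|\le B$.
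\end{lemma}

\begin{proof}
By the Erd\H{o}s-Tur\'an-Koksma inequality, $|\sum_je^{2\pi ijh\cdot\alpha}|\gg_\rho J$ for some nonzero $h$ with $|h|\ll_\rho1$. The sum is at most $1/\|h\cdot\alpha\|$.
\end{proof}

\section{Isolating a multiple of $P$}\label{S:iso}

We need an elementary fact on prime multiples of a real number.

\begin{lemma}\label{L:grow}
Let $\xi\in\R$ and let $Y\ge1$ be an integer. All but $O(Y^{1/2})$ primes $p\in(Y,2Y]$ satisfy $\|p\xi\|\ge\min(Y\|\xi\|,Y^{-1/2})$.
\end{lemma}

\begin{proof}
Take a reduced fraction $a/b$ with $b\le4Y$ and $|\xi-a/b|\le1/(4bY)$. If $b=1$, then $\|p\xi\|=p\|\xi\|$. Otherwise $\|p\xi\|\ge\frac12\|pa/b\|>0$ for $p\neq b$. The exceptions $p\ne b$ then lie in at most $4bY^{-1/2}$ classes modulo~$b$, each of which has at most $5Y/b$ elements in $(Y,2Y]$.
\end{proof}

\begin{proposition}\label{P:iso}
There is an absolute constant~$C_0$ with the following property. Fix integers $n_0$ and~$q_0$. Let $H$ be large and let $t\in\calT(H)$ be such that $P$ has infinite order. If $m\neq0$ is divisible by every power $Q\le(\log H)^{C_0}$ of a prime $q\ge q_0$, then $f((n_0+m)P)$ is not a square in~$\Q$.
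\end{proposition}

\begin{proof}
Suppose that it is a square, and put $L=\log H$. We scale~$x$ by the square of the denominator of~$t$, so that the model is integral, and write $f=1+\kappa x$. Fix distinct odd primes $r$ and~$r'$ such that $2/r$ and~$2/r'$ are less than $1-2\sup_{t\ge t_0}\zeta(t)$. By~\eqref{E:neg}, there is a real point~$T_0$ of order~$r$ with
\[ \gamma=f(n_0P+T_0)<0\,. \]
Let $K=\Q(T_0)\subset\R$. Let $S$ be the set of finite places of~$K$ at which one of $2$, $\kappa$, $\gamma$ and the discriminant of the model is not a unit. Since $K$ has bounded degree, $\sum_{v\in S}\log Nv\ll L$.

\emph{Step 1: choice of multipliers.}
For $v\in S$ of residue characteristic~$p$, let $G_v\subset E_t(K_v)$ be the subgroup on which $|x|_v\ge|2p|_v^{-2}$. The formal logarithm shows that $|x(jV)|_v=|j|_v^{-2}|x(V)|_v$ for $V\in G_v$. The usual filtration of~$E_t(K_v)$ shows that the index~$e_v$ of~$G_v$ satisfies $\log e_v\ll L$. So there is a multiple~$M$ of~$rr'$ with $\log M\ll L^2$ that is divisible by all the numbers~$4pe_v$, and also by their analogues for~$r'$.

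Take $\lceil L^3\rceil$ primes in $(L^4,2L^4]$ that do not divide~$M$. Among the products of their subsets there are $w_1>w_2$ with $w_1\equiv w_2\bmod 2M$. Put $w_\pm=(w_1\pm w_2)/2$. Then $M$ divides~$w_-$ and is prime to~$w_+$. For $V\in E_t(K)$ of infinite order, we set
\[ \Xi(V)=x(w_-V)-x(w_+V)\in K^\times. \]
For $v\in S$, we have $w_+V\in G_v$ if and only if $V\in G_v$. In both cases,
\[ |x(w_-V)|_v\ge|4p|_v^{-2}\max(1,|x(w_+V)|_v)\,. \]
The Weierstrass equation now shows that $x(w_-V)$ is a square in~$K_v$, and then so is~$\Xi(V)$.

\emph{Step 2: reciprocity.}
Write $m=r^km_1$ with $r\nmid m_1$, and define $T\in\langle T_0\rangle$ by $m_1T=T_0$. Call $w\ge1$ \emph{admissible} if $ww_1$ and~$ww_2$ divide~$m_1$. For such a~$w$, let $V=w(r^kP-T)$. We claim that the Hilbert symbol $(\gamma,\Xi(V))_v$ is trivial at all finite places.

For $v\in S$ this follows from Step~1. Let $v\notin S$. If neither $w_1V$ nor~$w_2V$ reduces to the origin, then $\Xi(V)$ is a unit or exactly one of the points~$w_\pm V$ reduces to the origin; so $v(\Xi(V))$ is even. Otherwise $mP\equiv T_0\bmod v$. Then the unit~$\gamma$ is congruent to the square $f((n_0+m)P)$, so it is a square in~$K_v$. This proves the claim.

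It follows that the number of real embeddings~$\sigma$ of~$K$ with $\sigma\gamma<0$ and $\sigma\Xi(V)<0$ is even. The points $\tau_\sigma=ww_+\phi(\sigma T)\in\frac1r\Z/\Z$ are distinct. Since $r\mid w_-$, we have
\[ \sigma\Xi(V)<0\iff\|ww_-r^k\theta\|>\|ww_+r^k\theta-\tau_\sigma\|\,. \]
If $ww_+r^k\theta$ were at distance less than~$\frac1{4r}$ from~$\tau_{\mathrm{id}}$ and $ww_-r^k\theta$ were in $(\frac1{4r},\frac3{4r})$ modulo~$1$, then this would hold only for $\sigma=\mathrm{id}$, which is impossible. Thus \emph{for admissible~$w$, the point $wr^k\theta\cdot(w_+,w_-)$ misses a square of side~$\frac1{2r}$ that depends only on $w\bmod r$.}

\emph{Step 3: approximation of~$\theta$.}
Let $Y=\lceil L^{10C_1+10}\rceil$, $s=\lfloor Y^{1/2}\rfloor$ and $C_0=30C_1+30$. Let $D$ be the product of~$rr'$ and all primes below~$q_0$, and let $k'$ be the exponent of~$r'$ in~$m$. If $0\le i\le k'$, $0\le j<Y$ and $p_1,\dots,p_s$ are distinct primes in $(Y,2Y]$, then
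\[ w=(1+Dj)\,r'^{\,i}\,p_1\cdots p_s \]
is admissible, by the assumption on~$m$. We let $j$ vary and apply Lemma~\ref{L:Kron}, with a constant~$B$ that works for both $r$ and~$r'$. Writing $A_h=D(h_1w_++h_2w_-)$, we find that
\begin{equation}\label{E:small}
 \|p_1\cdots p_sA_hr^kr'^{\,i}\theta\|\le B/Y<Y^{-1/2}\quad\text{for some $h$ with $0<|h|\le B$.}
\end{equation}
For given~$i$, Lemma~\ref{L:grow} lets us choose $p_1,\dots,p_s$ one after the other such that the left hand side of~\eqref{E:small} is at least $\min(Y^s\|A_hr^kr'^{\,i}\theta\|,Y^{-1/2})$ for all these~$h$ simultaneously. So $\|A_hr^kr'^{\,i}\theta\|\le Y^{-s}$ for one of them.

No~$A_h$ vanishes, because $w_1/w_2\neq1$ involves only primes larger than~$L^4$. Let $A=\prod_h|A_h|$ and $\eps=AY^{-s}$. Then $\log A\ll L^4$, and $\|Ar^kr'^{\,i}\theta\|\le\eps$ for $0\le i\le k'$. Since $\eps<1/(2r')$, each increase of~$i$ multiplies this distance by exactly~$r'$. This gives the first of the inequalities
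\[ \|Ar^k\theta\|\le\eps\,r'^{\,-k'},\qquad\|Ar'^{\,k'}\theta\|\le\eps\,r^{-k}, \]
and the second follows by symmetry. So $A\theta$ is within $\eps/(r^kr'^{\,k'})$ of a fraction with denominator~$r^k$ and of one with denominator~$r'^{\,k'}$. These fractions must be equal, so they are integers. Hence $\|A\theta\|\le\eps$, which contradicts~\eqref{E:David}.
\end{proof}

\section{The Mordell-Weil sieve for small moduli}\label{S:small}

In this section and the next, $Z=\exp(\sqrt{\log H})$.

\begin{lemma}\label{L:sieve}
Let sets $\Omega_\ell\subset\F_\ell$ be given for the primes $\ell\le Z$, with $\sum_\ell\#\Omega_\ell/\ell\ge\sigma$, where $0\le\sigma\le\sqrt{\log H}$. Then the proportion of $t\in\calT(H)$ that reduce into no~$\Omega_\ell$ is $O(2^{-\sigma/4})$.
\end{lemma}

\begin{proof}
We apply the large sieve \cite[\S12.1]{Serre} to~$t$, or to the pair formed by its numerator and denominator. The excluded classes have density $\omega_\ell\ge\#\Omega_\ell/(2\ell)$. Let $s=\lfloor\sigma/4\rfloor$, so that $Z^s\le H^{1/4}$. The sieve saves at least the $s$th elementary symmetric function of the~$\omega_\ell$. As $\omega_\ell\le1$ and $\sum\omega_\ell\ge2s$, this is at least $\binom{2s}{s}\ge2^s$.
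\end{proof}

We will use Mertens' theorem for a number field~$K$ in the uniform version
\begin{equation}\label{E:Mertens}
 \sum_{N\mathfrak{l}\le Z}\frac1{N\mathfrak{l}}=\log\log Z+O\bigl([K:\Q]+\log|d_K|\bigr)\,.
\end{equation}
Indeed, the sum is $\log\zeta_K(1+1/\log Z)+O([K:\Q])$. In Hecke's integral formula for the completed zeta function, the integral is positive and increasing for $s\ge1$, and the residue in the polar term is bounded below by Zimmert's regulator bound~\cite{Zimmert}. This gives $|\log((s-1)\zeta_K(s))|\ll[K:\Q]+\log|d_K|$ for $1<s\le2$, where the upper bound follows by comparison with $s=2$.

\begin{proposition}\label{P:small}
There are absolute constants $B$ and $c>0$ such that the following holds for almost all $t\in\calT(H)$. If $n$ is odd and $f(nP)$ is a square, then there is an odd~$n_0$ with $|n_0|\le B$ such that $n-n_0$ is divisible by all positive integers up to $(\log\log H)^c$.
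\end{proposition}

\begin{proof}
Choose intervals $\Pi_1\subset\theta([2,\infty))$ and $\Pi_2\subset(\sup_{t\ge2}\zeta(t),\frac12)$ of the same positive length. Let $B$ be the constant of Lemma~\ref{L:Kron} for $\Pi_1\times\Pi_2$. We call~$n$ \emph{special modulo~$N$} if $h_1+h_2n\equiv0\bmod N$ for some~$h$ with $0<|h|\le B$.

Fix an integer $I\ge1$. Let $N\le(\log\log H)^{c_1}$ with a small absolute constant~$c_1$, put $N'=2^IN$, and let $1\le n\le N'$ be non-special modulo~$N$. For $1\le i\le I$ we apply Lemma~\ref{L:Kron} with $\alpha=(1/N,n/N)$, $\alpha_0=2^{-i}\alpha$ and $J>BN$. This gives a number $\vartheta_i=(1+2^ij)/(2^iN)$ such that $(\vartheta_i,n\vartheta_i)\in\Pi_1\times\Pi_2$ modulo~$1$. Choose $\beta_i\ge2$ with $\theta(\beta_i)\equiv\vartheta_i\bmod1$. On~$E_{\beta_i}$, the point~$P$ has finite order $N_i\mid N'$, and $\gamma_i=f(nP)$ is negative. The~$N_i$ are distinct, since their $2$-adic valuations are.

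The number~$\beta_i$ is a root of the $N'$th division polynomial evaluated at~$P$. So $K_i=\Q(\beta_i)\subset\R$ and its quadratic extension $K_i(\sqrt{\gamma_i})$ have degree and logarithmic discriminant at most~$N'^{\,O(1)}$. We apply~\eqref{E:Mertens} to both fields. It shows that the primes~$\mathfrak{l}$ of~$K_i$ of degree~$1$ and norm $\ell\le Z$ that are inert in the extension satisfy
\[ \sum\frac1\ell\ge\frac12\log\log Z-N'^{\,O(1)}. \]
We may omit the $N'^{\,O(1)}$ primes at which one of the following is not a unit: $6N$, $\gamma_i$, $4\beta_i^2-1$, the discriminant of~$E_{\beta_i}$, and the leading coefficient and the discriminant of the minimal polynomial of~$\beta_i$ over~$\Z$. Each remaining~$\mathfrak{l}$ gives $\tau=\beta_i\bmod\mathfrak{l}\in U(\F_\ell)$ such that $P$ has order~$N_i$ on~$E_\tau$ and $f(nP)$ is a non-residue. Distinct pairs $(i,\mathfrak{l})$ above~$\ell$ give distinct~$\tau$. The sets~$\Omega_\ell$ of these~$\tau$ therefore satisfy $\sum\#\Omega_\ell/\ell\ge\frac I5\log\log H$ for large~$H$.

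If $t$ reduces into some~$\Omega_\ell$, then $f(n'P)$ is a non-square for every $n'\equiv n\bmod N'$. We apply Lemma~\ref{L:sieve} and sum over $N$ and~$n$. Since $I$ is arbitrary, we obtain that for almost all~$t$, every~$n$ with $f(nP)$ a square is special modulo all $N\le(\log\log H)^{c_1}$.

A single~$h$ then works for all $N\le(\log\log H)^{c_1/(2B+1)^2}$. Otherwise we could choose a failing modulus for each~$h$, and $n$ would not be special modulo their product. Clearly $h_2\neq0$. Taking for~$N$ the multiples of~$|h_2|$, we see that $n_0=-h_1/h_2$ is an integer with the required properties.
\end{proof}

\section{The Mordell-Weil sieve for large moduli}\label{S:large}

Proposition~\ref{P:iso} requires moduli up to a power of~$\log H$, which is beyond the reach of~\eqref{E:Mertens}. We obtain them inductively, by counting points over finite fields.

Let $B$ be as in Proposition~\ref{P:small}. Fix $q_0\ge5$ such that Lemma~\ref{L:norm} holds for all primes $q\ge q_0$ and all odd~$n_0$ with $|n_0|\le B$. Consider such $n_0$ and~$q$, a power~$Q$ of~$q$ and an integer~$\mu$ with $\gcd(\mu,Q)=Q/q$. Let $k$ be a large fixed integer, and assume that $Q$ is large in terms of~$k$. Exponents~$O(1)$ do not depend on~$k$. We put $X=4Q^{k+1}$ and
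\[ \calN=\{4Qp_1\cdots p_k:\text{$p_1,\dots,p_k$ distinct primes in $(Q/2,Q)$}\}\subset[2^{-k}X,X]\,. \]
For a prime $\ell\in[2^{-k}X,X]$, let $\calY$ be the affine modular curve over~$\F_\ell$ that classifies elliptic curves with a basis of the $2$-torsion and a point of order~$Q$. It is a smooth and geometrically irreducible fine moduli space. Let $\calS_\ell\subset\calY(\F_\ell)$ be the set of points whose elliptic curve has its number of $\F_\ell$-points in~$\calN$. As in~\cite{Lenstra}, we count these points by means of class numbers.

\begin{lemma}\label{L:smooth}
There are at least $Q^{k/2-2}$ primes $\ell\in[2^{-k}X,X]$ with $\#\calS_\ell\ge\ell/Q^3$.
\end{lemma}

\begin{proof}
We have $\#\calN\ge X/Q^2$. Cut $[2^{-k}X,X]$ into intervals of length about $\frac12\sqrt{2^{-k}X}$. Then $\gg_k\sqrt X/Q^2$ of them contain $\gg_k\sqrt X/Q^2$ elements of~$\calN$ each. The sum of the squares of the prime gaps up to~$X$ is $O(X^{23/18+\eps})$~\cite{HB79}, so only $O_k(X^{1/3})$ of the intervals contain no prime.

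Let a prime~$\ell$ and $N\in\calN\setminus\{\ell+1\}$ lie in the same interval. Then $a=\ell+1-N$ satisfies $0<|a|\le\sqrt\ell$. Let $\pi^2-a\pi+\ell=0$. Since $4\mid N$, the ring $\mathcal{O}=\Z[(\pi-1)/2]$ is an order. There are $h(\mathcal{O})$ elliptic curves over~$\F_\ell$ with $N$ points and endomorphism ring~$\mathcal{O}$ \cite[Chapter~4]{Waterhouse}, and $h(\mathcal{O})\gg\ell^{1/2-\eps}$ by Siegel's theorem. As $\pi-1$ is divisible in~$\mathcal{O}$ by~$2$ and not by~$q$, these curves have rational $2$-torsion and a rational point of order~$Q$. Now take $\eps=1/(4k)$ and sum over~$N$.
\end{proof}

From now on, $\ell$ is not among the exceptions in Lemma~\ref{L:norm}. Fix a non-residue $\nu\in\F_\ell$ and consider the curve of quadruples $(\tau,R,V,w)$ such that
\begin{equation}\label{E:X}
 \tau\in U,\qquad R\in E_\tau\text{ has order }Q,\qquad P=R+qV,\qquad\nu w^2=f(n_0P+\mu R)\,.
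\end{equation}
It maps to~$\calY$ by way of $(E_\tau,R)$. Let $\calX$ be the normalization of~$\calY$ in this curve. Let $F$ be the maximal extension of~$\bar\F_\ell(\calY)$ that is unramified over~$\calY$.

\begin{lemma}\label{L:irr}
The cover $\calX\to\calY$ has degree $D=8q^2$, and its generic fiber is irreducible over~$F$.
\end{lemma}

\begin{proof}
Write the universal curve as $y^2=x(x+A_1)(x+A_2)$. The map $\lambda=A_2/A_1$ from~$\calY$ to $\mathbb{P}^1\setminus\{0,1,\infty\}$ is finite \'etale, so $F$ is Galois over~$\bar\F_\ell(\lambda)$. A value of~$t$ together with an isomorphism of~$E_t$ with the universal curve that respects the $2$-torsion is the same as a solution of
\[ (u-v)(3u-v)=A_1,\qquad(u+v)(3u+v)=A_2\,. \]
Here $t=u/v$, and $v$ is the scaling factor of the isomorphism. The equations are equivalent to
\[ 4(\sqrt3\,u\pm v)^2=(2\mp\sqrt3)A_1+(2\pm\sqrt3)A_2\,. \]
The right hand sides have simple zeros on~$\calY$ above the two distinct values $\lambda=-(2\mp\sqrt3)^2$. So $F_1=F(u,v)$ has degree~$4$ over~$F$ and degree~$2$ over~$F(t)$. This accounts for $(\tau,R)$.

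The extension $F(t)/\bar\F_\ell(t)$ is Galois and unramified over~$U$. Let $\Gamma\lhd G$ be the absolute Galois groups of these two fields. By Igusa's theorem~\cite{Igusa}, and since $\mathrm{SL}_2(\F_q)$ is perfect, $G$ acts on~$E[q]$ through all of~$\mathrm{SL}_2(\F_q)$. The $q$-power torsion of the universal curve is defined over~$F$. So $\Gamma$ acts on~$E[q^\infty]$ by the quadratic character of~$F_1/F(t)$. In particular, adjoining~$V$ to~$F_1$ is the same as adjoining a point of the affine plane~$q^{-1}P$.

The translations of this plane that are induced by~$\Gamma$ form a $G$-stable subgroup of~$E[q]$. If it were trivial, then $\Gamma$ would act through a single point reflection. Its fixed point would be fixed by~$G$, and $P$ would be divisible by~$q$ in~$E(\bar\F_\ell(t))$, which is false. So the subgroup is~$E[q]$, and $F_2=F_1(V)$ has degree~$q^2$ over~$F_1$.

The field~$F_2$ is again Galois over~$\bar\F_\ell(t)$ and unramified over~$U$. The point~$\mu R$ has order~$q$. If $f(n_0P+\mu R)$ were a square in~$F_2$, then so would be the product~$G_q$ of its conjugates. This contradicts Lemma~\ref{L:norm}.
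\end{proof}

For $y\in\calY$ and a subgroup~$C$ of its elliptic curve of order prime to~$2Q\ell$, we write $y/C\in\calY$ for the quotient with the induced level structure.

\begin{lemma}\label{L:Hecke}
For all but $O(\ell/Q^4)$ points $y\in\calY(\F_\ell)$, there is an $\F_\ell$-rational subgroup~$C$ of prime order at most~$Q^{O(1)}$ such that $y/C$ lifts to~$\calX(\F_\ell)$.
\end{lemma}

\begin{proof}
The branch locus $\Sigma\subset\calY(\bar\F_\ell)$ of~$\calX$ has $Q^{O(1)}$ elements. Choose $K=Q^8$ primes of size~$Q^{O(1)}$ that exceed $D$, $Q$ and~$54\,\#\Sigma$. For two distinct ones, $p$ and~$p'$, let $\calZ$ be the curve of triples $(y,C,C')$ with $\#C=p$ and $\#C'=p'$. Define $\pi_1,\pi_2\colon\calZ\to\calY$ by $y/C$ and~$y/C'$. Up to an automorphism of~$\calZ$, each is the forgetful map, so it is \'etale with geometric monodromy group $\mathrm{PSL}_2(\F_p)\times\mathrm{PSL}_2(\F_{p'})$~\cite{Igusa}. By Lemma~\ref{L:irr}, $\pi_1^*\calX$ and~$\pi_2^*\calX$ are geometrically irreducible. We claim that their fiber product over~$\calZ$ is so, too.

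We first show that above each $y_1\in\Sigma$ there is $z\in\pi_1^{-1}(y_1)$ with $\pi_2(z)\notin\Sigma$. The points~$z$ correspond to the $(p+1)(p'+1)$ subgroups of order~$pp'$ on the curve of~$y_1$, and $\pi_2(z)$ has the quotient as its curve. Let $\varphi_1,\varphi_2,\dots$ be isogenies of degree~$pp'$ between two given curves. The commutator of two of the endomorphisms $\hat\varphi_1\varphi_i$ has zero differential and degree at most $4(pp')^4<\ell$, so it vanishes. These endomorphisms are therefore integers of norm~$(pp')^2$ in one imaginary quadratic field, and there are at most~$54$ of them. So $\pi_2$ takes more than $\#\Sigma$ values on~$\pi_1^{-1}(y_1)$.

Let $G\subset S_D$ be the geometric monodromy group of~$\calX/\calY$. The normal subgroup~$G_0$ generated by the inertia groups at~$\Sigma$ is transitive, by Lemma~\ref{L:irr}. Since $p,p'>D$, the group~$G$ has no nontrivial quotient in common with the monodromy group of~$\pi_1$. So $\pi_1^*\calX/\calZ$ still has monodromy group~$G$. Now consider the normal subgroup of the absolute Galois group of~$\bar\F_\ell(\calZ)$ generated by the inertia groups at the points~$z$ found above. It acts as~$G_0$ on the fiber of~$\pi_1^*\calX$ and trivially on the fiber of~$\pi_2^*\calX$. This proves the claim.

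For $y\in\calY(\F_\ell)$, let $\rho_p(y)$ be the number of pairs consisting of a rational subgroup~$C$ of order~$p$ and a point of~$\calX(\F_\ell)$ above~$y/C$. Each of the sums
\[ \sum_y1,\qquad\sum_y\rho_p(y),\qquad\sum_y\rho_p(y)\rho_{p'}(y)\quad(p\neq p') \]
counts the points on a geometrically irreducible curve. These curves are covers of the $\lambda$-line whose degree and number of branch points are~$Q^{O(1)}$. They are tame because $k$ is large, so their genus is~$Q^{O(1)}$. By Weil's theorem, each sum is $\ell+O(Q^{O(1)}\sqrt\ell)$. The curve of triples $(y,C,C')$ with $\#C=\#C'=p$ has two geometric components, which gives $\sum_y\rho_p(y)^2\le3D^2\ell$. For large~$k$, we conclude that
\[ \sum_y\Bigl(\sum_p\rho_p(y)-K\Bigr)^2\le4KD^2\ell\,. \]
So $\sum_p\rho_p(y)$ vanishes for at most $4D^2\ell/K\le256\,\ell/Q^4$ points~$y$.
\end{proof}

\begin{proposition}\label{P:large}
For almost all $t\in\calT(H)$, the following holds. If $n$ is odd and $f(nP)$ is a square, then there is an odd~$n_0$ with $|n_0|\le B$ such that $n-n_0$ is divisible by every power $Q\le(\log H)^{C_0}$ of a prime $q\ge q_0$.
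\end{proposition}

\begin{proof}
Let $n_0$, $Q$ and~$\mu$ be as above. Let $\Omega_\ell$ be the set of $\tau\in U(\F_\ell)$ such that $\#E_\tau(\F_\ell)\in\calN$ and \eqref{E:X} has a solution over~$\F_\ell$ with $w\neq0,\infty$. Let $\ell$ be one of the primes in Lemma~\ref{L:smooth} that is not excluded by Lemma~\ref{L:norm}. The set~$\calS_\ell$ is stable under $y\mapsto y/C$, and each point arises as~$y/C$ in only $Q^{O(1)}$ of the ways allowed in Lemma~\ref{L:Hecke}. So at least $\ell/Q^{O(1)}$ points of~$\calS_\ell$ lift to~$\calX(\F_\ell)$. The functions $\tau$ and~$w$ on~$\calX$ have degree~$Q^{O(1)}$, hence $\#\Omega_\ell\ge\ell/Q^{O(1)}$. For large~$k$, it follows that
\[ \sum_{\ell\le X}\frac{\#\Omega_\ell}{\ell}\ge Q^{k/3}. \]
We take $k\ge6/c$. When $(\log\log H)^c<Q\le(\log H)^{C_0}$, Lemma~\ref{L:sieve} applies with $\sigma=(\log\log H)^2$. There are $O((\log H)^{2C_0})$ triples $(n_0,Q,\mu\bmod Q)$ in this range. So almost all~$t$ reduce into some~$\Omega_\ell$ for each of them and satisfy Proposition~\ref{P:small}.

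Let $t$ be such a value and let $f(nP)$ be a square with $n$ odd. Take $n_0$ from Proposition~\ref{P:small} and put $m=n-n_0$. Suppose that the assertion fails, and let $Q$ be the smallest counterexample. Then $Q>(\log\log H)^c$, and $m$ is divisible by~$2$, by~$Q/q$ and by all primes in $(Q/2,Q)$. With $\mu=m$, let $t$ reduce to $\tau\in\Omega_\ell$. The group~$E_\tau(\F_\ell)$ has order in~$\calN$ and contains~$E_\tau[2]$, so it is killed by~$qm$. Hence $mP=mR+qmV=\mu R$ on~$E_\tau$. This shows that $f(nP)\equiv\nu w^2$ is a non-residue modulo~$\ell$, a contradiction.
\end{proof}

\section{Fibers of rank 1}\label{S:rank}

We write $t=u/v$ and use the six linear forms below. To each we attach a \emph{type} and a number~$D_j$.
\[ \begin{array}{|c|cc|cc|cc|}\hline
 j&1&2&3&4&5&6\\\hline
 L_j&u&v&u+v&3u+v&u-v&3u-v\\
 \text{type}&1&1&2&2&3&3\\
 D_j&-1&-3&2&6&2&6\\\hline
\end{array} \]
The curve~$E_t$ has the model $y^2=(x+u^2-v^2)(x+4u(u-v))(x+4u(u+v))$. The two factors other than the $i$th differ by $8L_1L_2$, $L_3L_4$, $L_5L_6$ for $i=1,2,3$. The group $V_0=\delta(\Z P+E_t[2])$ is generated by
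\begin{equation}\label{E:V0}
 (L_3L_5,L_1L_5,L_1L_3),\quad(L_3L_4L_5L_6,L_5L_6,L_3L_4),\quad(-L_5L_6,-2L_1L_2L_5L_6,2L_1L_2).
\end{equation}
We will make each~$L_j$ the product of a small number and a prime, with the small numbers chosen so as to force $\delta(E_t(\Q))=V_0$.

A \emph{datum} consists of positive integers $s_1,\dots,s_6$ whose product~$s$ is squarefree and prime to~$30$, together with a sign~$\eta_p$ for each prime $p\mid s$. Its \emph{weight} is $2^{-\omega(s)}/s$. A pair of integers $(u,v)$ \emph{belongs to} the datum if $(u,v)\equiv(30,1)\bmod3600$ and, for every~$j$ and every $p\mid s_j$, we have $p\mid L_j$ and $\leg vp=\eta_p$; for $j=2$ we use $\leg up$ instead. We then put $B_1=L_1/(30s_1)$ and $B_j=L_j/s_j$ for $j\ge2$. The pair \emph{fits} the datum if in addition all $B_j>1$ and $L_1\cdots L_6$ is squarefree. Fitting pairs exist, by the squarefree sieve.

Fix a fitting pair. Its \emph{blocks} are the primes dividing~$15s$ and the numbers $B_1,\dots,B_6$. Each block divides one~$L_j$, whose type it inherits. For a block~$B$ of type~$i$, let $e_B$ be the triple with $1$ in position~$i$ and $B$ in the other two. We consider the triples of square classes
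\[ \xi=(\xi_1,\xi_2,\xi_3)=\xi^0\prod_Be_B^{\eps_B(\xi)},\qquad\eps_B(\xi)\in\F_2, \]
where the entries of~$\xi^0$ lie in $\langle-1,2\rangle$ and have trivial product. Let $V$ be the space of those~$\xi$ that lie in $\delta(E_t(\Q_2))$ and in $\delta(E_t(\R))$. For a block $B\mid L_j$ of type~$i$, define $c_B(\xi)\in\F_2$ by the Jacobi symbol
\[ (-1)^{c_B(\xi)}=\Bigl(\frac{\xi_iD_j^{\eps_B(\xi)}}{B}\Bigr)\,. \]

Let $p\mid L_j$ be an odd prime, with $L_j$ of type~$i$, and let $\xi$ be the image of a point of~$E_t(\Q_p)$. If the point has nonsingular reduction, then $\xi_i$ is a square and the other entries have even valuation. If it reduces to the node, then $\xi_i$ is the class of~$D_j$ and the other entries have odd valuation. Consequently, all~$c_B$ vanish on~$V_0$. If all blocks are prime, then $\delta(E_t(\Q))\subset V$, and all~$c_B$ vanish on this group as well.

Let $g_i(\xi)$ be the sum of~$\eps_{B_j}(\xi)$ over the two~$j$ of type~$i$. We define bilinear forms on~$V$ by
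\[ \beta(\xi,\xi')=\sum_B\eps_B(\xi)c_B(\xi'),\qquad\beta^*(\xi,\xi')=\beta(\xi,\xi')+\sum_{i\neq i'}g_i(\xi)g_{i'}(\xi')\,. \]

\begin{lemma}\label{L:forms}
The~$\eps_B$ are coordinates on~$V$. In these coordinates, the set $\{\beta,\beta^*\}$ depends only on the datum. Both forms are symmetric, their radicals contain~$V_0$, and their ranks have the same parity.
\end{lemma}

\begin{proof}
Over~$\Q_2$, the triples~\eqref{E:V0} become $(3,6,2)$, $(1,5,5)$ and $(3,5,7)$. They are independent, so they generate $\delta(E_t(\Q_2))$, which has order~$8$. The only nontrivial~$\xi^0$ in this group is $(1,-2,-2)$, and it violates the real condition $\xi_3>0$. The space of all~$\xi^0$ has dimension~$4$, and the two places impose $3+1$ conditions. So each choice of the~$\eps_B$ determines a unique~$\xi^0$, which depends only on the blocks modulo~$8$.

The datum determines the blocks modulo~$120$. Modulo~$L_j$, each other form is $v$ (or~$u$, if $j=2$) times an element of $\langle-1,2,3\rangle$. By quadratic reciprocity, the datum therefore determines the Jacobi symbols between blocks of different types when one of them divides~$15s$. It determines the symbols $\leg{B_{j'}}{B_j}$ up to the common factor~$\leg uv$. Changing this factor interchanges $\beta$ and~$\beta^*$.

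The local pairing $(\xi_1,\xi_2')(\xi_2,\xi_1')$ is trivial at $2$ and~$\infty$, since the local images of~$\delta$ are isotropic. In additive notation, the primes dividing a block~$B$ together contribute $\eps_B(\xi)c_B(\xi')+\eps_B(\xi')c_B(\xi)$. So $\beta$ is symmetric by Hilbert reciprocity, and then so is~$\beta^*$. Both radicals contain~$V_0$, because $g_1=g_2=g_3$ on~$V_0$.

For $\xi\in V$, the conic $8L_1L_2\xi_1X_1^2-L_3L_4\xi_2X_2^2+L_5L_6\xi_3X_3^2=0$ has points over $\Q_2$ and~$\R$. At a prime~$p$ dividing a block~$B$ of type~$i$, it has points if and only if $\eps_B(\xi)=1$ or $\leg{\xi_i}p=1$. Reciprocity gives $\sum_B(1+\eps_B(\xi))c_B(\xi)=0$. This says that $\beta(\xi,\xi)=\beta(\mathbf{1},\xi)$, where $\mathbf{1}$ has all coordinates equal to~$1$. For a symmetric form over~$\F_2$, such an identity implies that the rank is congruent to $\beta(\mathbf{1},\mathbf{1})$ modulo~$2$. Since $\beta^*-\beta$ is alternating and has $\mathbf{1}$ in its radical, we get the same parity for~$\beta^*$.
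\end{proof}

The \emph{defect} of a datum is the larger of the codimensions of~$V_0$ in the two radicals. The radical of~$\beta$ is the common kernel of the~$c_B$. So if the defect is zero, then $\delta(E_t(\Q))=V_0$ for every fitting pair with $B_1,\dots,B_6$ prime. As $\#V_0=8$, the rank of~$E_t(\Q)$ is then~$1$.

We can extend a datum by multiplying one~$s_j$ by a prime $p\nmid30s$ and choosing a sign~$\eta_p$.

\begin{lemma}\label{L:step}
If a datum has positive defect, then there is~$j$ such that the extension has smaller defect for at least a quarter of the classes $(p,\eta_p)\in(\Z/120s\Z)^\times\times\{\pm1\}$.
\end{lemma}

\begin{proof}
A pair that fits the extension also fits the original datum. The old space~$V$ is a hyperplane in the new one, and the new forms restrict to the old forms. So the dimension of each radical grows by at most~$1$. If an element~$\xi$ of an old radical has $c_p(\xi)=1$, then $\xi^\perp=V$, and the new radical is strictly contained in the old one. If one of the old radicals is~$V_0$, then the defect is at least~$2$, by Lemma~\ref{L:forms}. It is therefore enough to achieve $c_p(\xi)=c_p(\xi')=1$ for two given (possibly equal) elements $\xi,\xi'\in V\setminus V_0$.

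Write $\xi$ as the product of a triple~$\alpha$ of divisors of~$30s$ and the triples $e_{L_j}^{\eps_j}$, where $\eps_j=\eps_{B_j}(\xi)$ and $e_{L_j}$ is defined like~$e_B$. Then each~$\xi_i$ is a binary form in $u$ and~$v$. For each~$j$, of type~$i$ say, $(-1)^{c_p(\xi)}$ is a quadratic character~$\chi_j$ of $(p,\eta_p)$. It involves~$\eta_p$ exactly when $\xi_i$ has odd degree, and it depends only on $\xi$ modulo~$V_0$. By~\eqref{E:V0}, we can assume that $\eps_4=\eps_5=\eps_6=0$. There are three cases.
\begin{enumerate}
\item Some~$\xi_i$ has odd degree. Then two of them do, and the trivial~$\chi_j$ all have the same type.
\item All~$\eps_j$ vanish. Then $\chi_j=\leg{\alpha_i}{\cdot}$, at least two of the~$\alpha_i$ are non-squares, and again the trivial~$\chi_j$ all have the same type.
\item $\xi=(\alpha_1,\alpha_2uv,\alpha_3uv)$. Then $\chi_1,\dots,\chi_6$ are the characters of $-\alpha_1$, $-3\alpha_1$, $-\alpha_2$, $-3\alpha_2$, $\alpha_3$, $3\alpha_3$, and at most one of each type is trivial.
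\end{enumerate}
Suppose that for every~$j$, one of the characters attached to $\xi$ and~$\xi'$ is trivial. Then both elements are in Case~(3), and $\alpha_i\alpha_i'=3$ modulo squares for $i=1,2,3$. This is impossible, since $\alpha_1\alpha_2\alpha_3$ and $\alpha_1'\alpha_2'\alpha_3'$ are squares. So both characters are nontrivial for some~$j$, and they are both~$-1$ on at least a quarter of the group.
\end{proof}

\begin{lemma}\label{L:data}
For large~$H$, the data of defect zero with $s\le H^{1/10}$ have total weight $\gg(\log H)^6$.
\end{lemma}

\begin{proof}
The data with all $s_j\le z$ have total weight $\asymp(\log z)^6$. Let $n(s_1,\dots,s_6)$ be the number of $\xi=\prod_{p\mid s}e_p^{\eps_p}$ with $c_p(\xi)=0$ for all $p\mid s$. The defect is at most $12+\log_2n(s_1,\dots,s_6)$. We claim that
\begin{equation}\label{E:moment}
 \sum_{s_1,\dots,s_6\le z}\frac{n(s_1,\dots,s_6)}{s}\ll(\log z)^6.
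\end{equation}

We follow~\cite{HB93}. Detect each condition by $\frac12\sum_{\eps_p'\in\F_2}(-1)^{\eps_p'c_p(\xi)}$, and factor $s_j=\prod_{a\in\F_2^2}d_{j,a}$ according to the value $a=(\eps_p,\eps_p')$. The sum now runs over $24$ variables~$d$. Each has the weight $2^{-\omega(d)}/d$, whose sum up to~$x$ is $O(\sqrt{\log x})$. Call $d_{j,a}$ and~$d_{j',b}$ \emph{linked} if $j$ and~$j'$ have different types and $a_1b_2+a_2b_1=1$. Up to a sign that depends only on the variables modulo~$24$, the rest of the summand is the product of the Jacobi symbols of the linked pairs.

We use two standard estimates. For bounded coefficients supported on odd numbers,
\[ \sum_{d\le x,\;d'\le x'}\alpha_d\alpha'_{d'}\leg d{d'}\ll xx'\min(x,x')^{-1/32}. \]
For a non-principal character~$\chi$ of modulus at most~$(\log x)^A$,
\[ \sum_{d\le x,\;(d,r)=1}\mu^2(d)2^{-\omega(d)}\chi(d)\ll_A\tau(r)\,x\,(\log x)^{-A}. \]
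See \cite[Lemmas 4 and~6]{HB93}; the second is proved there with $4$ in place of~$2$, by an argument that applies unchanged. We split the variables into classes modulo~$24$ and into dyadic ranges, with $d=1$ as a range of its own. By the first estimate, we can discard the ranges in which two linked variables exceed $(\log z)^{1000}$. Call a variable \emph{large} if its range lies above $\exp((\log z)^{1/30})$. By the second estimate, we can then discard the ranges in which a large variable is linked to a variable other than~$1$.

In what remains, let $W_i\subset\F_2^2$ be the span of the indices~$a$ of the large variables of type~$i$. These three spaces are pairwise orthogonal for the form $a_1b_2+a_2b_1$. So there are at most $2(\#W_1+\#W_2+\#W_3)\le12$ large variables. If there are~$12$, they form a maximal unlinked set, so all other variables are~$1$, and the contribution is $O((\log z)^6)$. Otherwise it is $O((\log z)^{11/2+13/60})$. This proves~\eqref{E:moment}.

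So there is an absolute constant~$k$ such that the data with $s\le z^6$ and defect at most~$k$ have weight $\gg(\log z)^6$. Suppose that the same is true with $s\le Y$, where $Y$ is a fixed power of~$z$, and with defect at most~$k'$, where $k'\ge1$. By the Bombieri-Vinogradov theorem, the moduli $m\le120Y$ for which the primes $p\in(Y^4,Y^8]$ in some reduced class have $\sum1/p<1/(2\varphi(m))$ satisfy $\sum1/m\ll_A(\log z)^{-A}$. By the Cauchy-Schwarz inequality, the data with $120s$ among these moduli have weight~$o(1)$. We replace each other datum of positive defect by its extensions from Lemma~\ref{L:step} with $p\in(Y^4,Y^8]$. Together they have at least $\frac18$ of its weight, and each of them determines it. So the statement holds with $Y^9$ and~$k'-1$. We repeat this $k$~times and take for~$z$ a small enough power of~$H$.
\end{proof}

To count prime values of the~$B_j$, we need two results from additive combinatorics. Let $W$ be the product of the primes below $\exp((\log N)^{1/10})$, and let $\Lambda_N^\sharp$ be $W/\varphi(W)$ times the indicator function of the integers prime to~$W$. By Leng \cite[Section~5]{Leng}, together with the comparison of the Siegel and Cram\'er models in~\cite{TT}, the Gowers norms satisfy
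\[ \|\Lambda-\Lambda_N^\sharp\|_{U^k[N]}\ll_{k,A}(\log N)^{-A}\qquad\text{for all $k$ and~$A$.} \]
Let $g$ be the restriction of $(\Lambda-\Lambda_N^\sharp)/\log N$ to a subinterval of $[1,N]$. Then $|g|\le1$, and Fourier expansion of the interval shows that $g$ satisfies the same bounds. Put $M=\lfloor\sqrt N\rfloor$ and
\[ \Pi_d(n)=\mathop{\mathbb{E}}_{|h_i^{(0)}|,\,|h_i^{(1)}|\le M}\;\prod_{\omega\in\{0,1\}^5}g\Bigl(n+d\sum_{i=1}^5h_i^{(\omega_i)}\Bigr)\ge0,\qquad\Phi(d)=\frac1N\sum_{n\in\Z}\Pi_d(n)\le1, \]
where $\mathbb{E}$ denotes the mean value. We use the concatenation theorem of Kravitz, Kuca and Leng \cite[Theorem~1.10]{KKL}, with both scales equal to~$M$ and all five directions equal to~$d$. It says that if $\mathbb{E}_{|d|\le M}\Phi(d)\ge\rho$ and $M\gg\rho^{-O(1)}$, then $\|g\|_{U^k[N]}\gg\rho^{O(1)}$, for an absolute~$k$. Hence
\begin{equation}\label{E:conc}
 \sum_{d\le M}\Phi(d)\ll_AM(\log N)^{-A}.
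\end{equation}

\begin{proposition}\label{P:rank}
Every nonempty open interval $I\subset(1,\infty)$ contains, for large~$H$, $\gg_IH^2$ rational numbers~$t$ of height at most~$H$ such that $E_t(\Q)$ has rank~$1$.
\end{proposition}

\begin{proof}
Choose a rectangle in $[1,H]^2$ with sides $\gg_IH$ on which $u/v\in I$. For each datum in Lemma~\ref{L:data}, we sum $\prod_j\Lambda(B_j)$ over the pairs in the rectangle that belong to it. We will show that the total is $\gg H^2(\log H)^6$.

First replace each $\Lambda(B_j)$ by $\Lambda_{N_j}^\sharp(B_j)$, where $N_j=\lceil4H/s_j\rceil$. The pairs belonging to a datum form $2^{-\omega(s)}\varphi(s)$ classes modulo~$3600s$. In each class, the density of pairs with $p\nmid B_1\cdots B_6$ is $1$ for $p\mid30$, is $1-1/p$ for $p\mid s$, and is $(1-1/p)(1-5/p)$ otherwise. By the fundamental lemma of the sieve, the modified sum is $\gg H^2$ times the weight of the datum. So the modified total is $\gg H^2(\log H)^6$.

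We bound the error by replacing one factor at a time. Up to a factor $O((\log H)^6)$, this gives sums of products $\prod_ig_i(B_i)$ with $|g_i|\le1$, in which one function $g_j=g$ is as above with $N=N_j$. The rectangle is encoded in the supports of $g_1$ and~$g_2$, and $g$ depends only on $j$ and~$s_j$. Let $d\le M$ be a positive multiple of $12\cdot3600s/s_j$. The determinant of any two of our forms divides~$12$. So for each $i\neq j$ there is a vector $\mathbf{w}_i\in3600s\,\Z^2$ of size~$O(H/M)$ such that translation by~$\mathbf{w}_i$ fixes~$B_i$ and increases~$B_j$ by~$d$.

We translate $(u,v)$ by $\sum_{i\neq j}h_i\mathbf{w}_i$ and average over $|h_i|\le M$. Five applications of the Cauchy-Schwarz inequality bound the average by $\Pi_d(B_j)^{1/32}$. Only pairs of size~$O(H)$ with $s_i\mid L_i$ for all~$i$ occur. There are $O(H^2/s)$ of them, and $O(Hs_j/s)$ for each value of~$B_j$. By H\"older's inequality, all data with given $s_1,\dots,s_6$ together contribute $O(H^2s^{-1}\Phi(d)^{1/32})$. We average this over the allowed~$d$ and sum over the~$s_i$ with $i\neq j$. By~\eqref{E:conc}, the result is
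\[ \ll\frac{H^2}{s_jM}\sum_{d\le M}\tau_6(d)\Phi(d)^{1/32}\ll_A\frac{H^2}{s_j(\log H)^A}\,. \]
Summing over~$s_j$, we see that the error is negligible.

The pairs for which some~$B_j$ is a proper prime power or is less than~$H^{1/2}$, or for which two of the~$B_j$ coincide, contribute $O(H^{7/4})$ in total. Each remaining pair with a nonzero term has prime blocks, fits its datum and determines it. It is coprime, it gives a curve of rank~$1$, and it contributes $O((\log H)^6)$. So there are $\gg H^2$ such pairs.
\end{proof}

\section{Application to rational diophantine quintuples}\label{S:appl}

\begin{theorem}\label{T:almost}
Let $t_0>1$ and $A>0$. The following holds for all but $O(H(\log H)^{-A})$ integers $t\in[t_0,H]$, and for all but $O(H^2(\log H)^{-A})$ rational numbers $t\ge t_0$ of height at most~$H$. If $z\in\Q\setminus\{0,a_5(t)\}$ is such that $a_iz+1$ is a square for $1\le i\le4$, then $P$ and a point of~$E_t(\Q)$ with $x=a_1a_2a_3z$ are linearly independent. In particular, if $E_t(\Q)$ has rank~$1$, then $a_5(t)$ is the only extension of~\eqref{E:fam} to a rational diophantine quintuple.
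\end{theorem}

\begin{proof}
We discard the finitely many~$t$ for which $a_5(t)$ is undefined or equal to one of $0,a_1,\dots,a_4$, and the exceptions in Lemma~\ref{L:sat} and Proposition~\ref{P:large}. Let all $a_iz+1$ be squares, and suppose that $P$ and the point~$W$ in~\eqref{E:crit} are dependent. Since $\Gamma_t$ is saturated, $W\in P+2\Gamma_t$. So $W=nP$ with $n$ odd, and $f(nP)$ is a square. Let $n_0$ be given by Proposition~\ref{P:large}. By Proposition~\ref{P:iso}, $n=n_0$, so $|n|\le B$.

Consider one of these finitely many~$n$. If $f(nP)$ is not a square in~$\Q(t)$, then it specializes to a square only on a thin set, which we discard as well. If it is a square in~$\Q(t)$, then by~\eqref{E:crit} the function $x(nP)/(a_1a_2a_3)$ solves the extension problem over~$\Q(t)$. Stoll's theorem \cite[Theorem~7.1]{Stoll} says that the only such functions are $0$ and~$a_5(t)$. So $z\in\{0,a_5(t)\}$.
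\end{proof}

\begin{theorem}\label{T:main}
Let $I\subset(1,\infty)$ be a nonempty open interval. There is $c_I>0$ such that for all large~$H$, at least $c_IH^2$ rational numbers $t\in I$ of height at most~$H$ have the following property: the quadruple
\[ \bigl(t-1,\;t+1,\;4t,\;4t(4t^2-1)\bigr) \]
has exactly one extension to a rational diophantine quintuple, namely the one by~$a_5(t)$.
\end{theorem}

\begin{proof}
We shrink~$I$ so that $t_0=\inf I>1$. Proposition~\ref{P:rank} gives $\gg_IH^2$ values of~$t$ for which the rank is~$1$. Only $o(H^2)$ of them are exceptions in Theorem~\ref{T:almost}.
\end{proof}

\begin{remark}
To obtain infinitely many such~$t$ in~$I$, one needs neither Lemma~\ref{L:data} nor~\eqref{E:conc}. Lemma~\ref{L:step} and Dirichlet's theorem produce one datum of defect zero. The theorem of Green, Tao and Ziegler \cite{GT,GTZ} then gives $\gg H^2(\log H)^{-6}$ fibers of rank~$1$, and Theorem~\ref{T:almost} applies with $A=7$.
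\end{remark}

\begin{remark}\label{R:open}
One would like to have uniqueness for every integer $t\ge2$, or at least for a set of~$t$ of density~$1$. Our method falls short of this in two ways. It says nothing about points that are independent of~$P$, so it does not settle the fibers of rank at least~$2$. Also, Section~\ref{S:rank} uses both variables $u$ and~$v$, and we do not know that $E_t(\Q)$ has rank~$1$ for infinitely many integers~$t$. By Theorem~\ref{T:almost}, any lower bound of the form $H(\log H)^{-A}$ for the number of these integers up to~$H$ would give infinitely many integral quadruples~\eqref{E:fam} with a unique extension.
\end{remark}

\end{document}
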